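\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\len}{\operatorname{len}}
\newcommand{\bv}{\mathbf v}
\newcommand{\ta}{\mathtt a}
\newcommand{\tb}{\mathtt b}
\newcommand{\start}{{\triangleright}}
\newcommand{\finish}{{\triangleleft}}
\newcommand{\tdef}[1]{\textbf{\textit{#1}}}

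\title{\textbf{Undecidability of nonempty interior\\ for planar self-similar sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a planar self-similar set has nonempty interior, and that this problem is $\Sigma^0_2$-complete. This holds for one fixed finite family of homotheties with two contraction ratios, the only input being a rational translation applied to one of the maps. Jolivet and Kari had obtained undecidability for three-state graph-directed affine systems, and asked about ordinary iterated function systems. The proof uses automata which read a point in a variable radix and use their choice of radices as a counter.
\end{abstract}

\section{Introduction}

An \tdef{iterated function system (IFS)} is a finite family of contractions $f_i$ of $\R^d$. Its \tdef{attractor} is the only nonempty compact set $K$ with $K=\bigcup_i f_i(K)$~\cite{Hut81}. The attractor is \tdef{self-affine} if the maps are affine, and \tdef{self-similar} if they are similarities. The simplest similarities are the \tdef{homotheties} $z\mapsto rz+v$ with $0<r<1$. In a \tdef{graph-directed} system (GIFS) the maps label the edges of a finite graph, and there is one attractor for each vertex, or state. An IFS is a GIFS with one state.

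Can one tell from the maps whether the attractor has an interior point? Suppose that they all have the form $z\mapsto A^{-1}(z+D)$, with integer vectors $D$ and a common expanding integer matrix $A$. Then nonempty interior is equivalent to positive Lebesgue measure, and the measure can be computed~\cite{GY06,BK11}. For other systems there are sufficient conditions which hold for almost all translation vectors~\cite{FF22}, but these say nothing about a given instance.

On the negative side, Dube~\cite{Dub93} used multi-tape automata to show that some intersection problems for self-affine sets are undecidable. Building on this, Jolivet and Kari~\cite{JK14} proved that nonempty interior is undecidable for planar affine GIFS with three states and rational coefficients. They asked what happens with one state, and what happens in dimension one. We know of no later progress on either question. Their construction needs maps which contract the two coordinates at different rates, because this is what lets two tape heads drift apart.

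\paragraph{Our results}
We answer the first question, and we also dispense with the different rates. Our main result is Theorem~\ref{theo:main}: there are integers $p,q$ and homotheties $f_0,\dots,f_k$ of the plane, with rational coefficients and ratios $1/p$ or $1/q$, such that the set of $\theta\in\Q$ for which the attractor of
\[
f_0+(\theta,\theta),\quad f_1,\quad \dots,\quad f_k
\]
has nonempty interior is $\Sigma^0_2$-complete.

Thus one state suffices, the sets are self-similar, and the number of maps and their ratios are fixed. Two ratios is the least possible for maps of this form. The theorem also gives the exact complexity of the problem of~\cite{JK14} in every dimension $d\ge2$. The reduction there gives $\Pi^0_1$-hardness, whereas we find that neither empty nor nonempty interior is semi-decidable. We do not settle the one-dimensional question.

As in~\cite{Dub93,JK14}, we pass through automata, and as in~\cite{JK14} a run verifies that its input is \emph{not} the solution of some problem. Our automata choose at each step between radices made of $p$ and $q$, and the difference between the numbers of $p$'s and $q$'s chosen serves as a counter. Runs with different counter values see unrelated digits. They can nevertheless read a common message, provided that the two coordinates take turns in carrying it. We use two further known ideas: one counter can recognize invalid computations (see Ibarra~\cite{Iba79}), and mixed-radix expansions behave like path-independent integrals on a grid (see Kopra~\cite{Kop22}).

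Section~\ref{sect:aut} constructs the automata and proves their two main properties. Section~\ref{sect:ifs} turns them into a single IFS. The undecidability results are stated in Section~\ref{sect:main}.

\section{Radix automata}
\label{sect:aut}

\subsection{Definitions}

Integer and fractional parts of vectors are taken coordinatewise. A \tdef{radix automaton} has finitely many states and finitely many transitions $(s,m,d,s')$. Here $s,s'$ are states, the \tdef{radix} $m\ge2$ is an integer, and the \tdef{digit} $d$ belongs to $\{0,\dots,m-1\}^2$. A \tdef{run} is a sequence of transitions $(s_{t-1},m_t,d_t,s_t)$, $t\ge1$. The \tdef{value} of an infinite run is $\sum_t d_t/(m_1\cdots m_t)\in[0,1]^2$.

Let $x\in\R^2$, let $\lambda_0$ be a positive integer, and put $\lambda_t=\lambda_0m_1\cdots m_t$. The run \tdef{reads $x$ from $\lambda_0$} if, for all $t$,
\begin{equation}\label{eq:digit}
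\frac{d_t}{\lambda_t}=\frac{\lfloor\lambda_tx\rfloor}{\lambda_t}-\frac{\lfloor\lambda_{t-1}x\rfloor}{\lambda_{t-1}}.
\end{equation}
When $\lambda_0=1$ we just say that it reads $x$. An infinite run reading $x\in[0,1)^2$ has value $x$. Conversely, suppose that an infinite run has value congruent to $x$ modulo $\Z^2$, and that no vector $m_1\cdots m_tx$ with $t\ge0$ has an integer coordinate. Then the run reads $x$, because the values of its tails are the fractional parts of these vectors.

\paragraph{Scales and tracks.}
Let $M$ be an even integer, to be fixed in Section~\ref{subsec:aut}. Let $1<\alpha<\beta$ be coprime integers congruent to $1$ modulo $M$, and put
\[
p=\alpha^2\beta,\qquad q=\alpha\beta^2 .
\]
A \tdef{scale} is a number $\lambda=p^iq^j$ with $i,j\ge0$. Its \tdef{length} is $\len\lambda=i+j$ and its \tdef{offset} is $(i-j)/2$. Every scale is congruent to $1$ modulo $M$, hence odd. A scale $\mu$ divides every scale of length at least $2\len\mu$.

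The \tdef{move} $\delta\in\{-1,0,1\}$ multiplies the scale by $p^{1+\delta}q^{1-\delta}$. It adds $2$ to the length and $\delta$ to the offset. A \tdef{track} is a sequence of scales $\lambda_0,\lambda_1,\dots$ obtained by successive moves, and \tdef{step} $t$ leads from time $t-1$ to time $t$. The digits of $x$ along a track are defined by~\eqref{eq:digit}.

\paragraph{Blocks.}
A nonzero digit is of one of three \tdef{kinds}: horizontal $(*,0)$, vertical $(0,*)$, or mixed. Delete the zero digits from a digit sequence, and cut what remains into maximal factors of one kind. These factors are the \tdef{blocks}.

The \tdef{label} of a block is the sum of all the coordinates of its digits, modulo $M$. Its \tdef{value} is the sum of the corresponding vectors $d_t/\lambda_t$. The value determines the kind. It also determines the label, by reduction of $\Z[1/pq]$ modulo $M$. A block is \tdef{pure} if it consists of one digit, both of whose coordinates are less than $M$.

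A block is \tdef{reported} at the step where the next block begins. There is a \tdef{clash} at step $t$ if both coordinates of $d_{t-1}+d_t$ are nonzero. In the absence of clashes no digit is mixed, and any two reports are at least two steps apart.

\begin{exam}
Let $x=((pq)^{-n},0)$ with $n$ large. Along the track $1,pq,(pq)^2,\dots$ the only nonzero digit of $x$ is $(1,0)$. Along a track which moves to offset $c\ne0$ at the beginning and stays there, one sees instead the digits of $(p/q)^c$ in base $pq$. We have no control over these digits, but they still form one horizontal block with label $1$.
\end{exam}

Clashes, reports, and the label and purity of the reported block can all be detected with a finite \tdef{memory}. It holds the kind of the last digit (or the fact that it was zero), together with the kind, label and purity of the last block so far, if there is one. Updating the memory only requires the \tdef{type} of the digit, by which we mean, for each coordinate, its residue modulo $M$ and whether it is less than $M$. After a step at which a block begins, the memory depends only on the digit just read.

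\subsection{A counting problem}

Let $W_0,W_1,\dots$ be a standard enumeration of the recursively enumerable subsets of $\mathbb N$. The set of $e\ge1$ such that $W_e$ is finite is $\Sigma^0_2$-complete~\cite{Soa87}.

By~\cite{Min67} there is a deterministic counter machine which, started with $i$ and $j$ in its first two counters and zero in the others, halts if and only if $j\in W_i$. View it as a finite graph whose edges increment a counter, decrement a positive counter, test that a counter is zero, or do nothing. In front of it put a loop $I$ incrementing the first counter, an edge doing nothing, a loop $J$ incrementing the second counter, and another edge doing nothing.

For $j\in W_i$, let $w_{i,j}$ be the word of edges of the halting computation which starts with zero counters and uses $I$ exactly $i$ times and $J$ exactly $j$ times. Note that $|w_{i,j}|\ge j+2$. Let $\Sigma$ consist of the edges and three new letters $\ta,\tb,\#$, and put
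\[
u_{i,j}=w_{i,j}\,\#\,\ta^j\,\tb^i\,\#,\qquad V=\{u_{i,j}: j\in W_i\}.
\]

\begin{lemm}\label{lemm:count}
There is a nondeterministic finite automaton $\C$ over $\Sigma$, whose transitions carry weights in $\{-1,0,1\}$, with states $r_0,r_+,r_-,r_1$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item every transition entering a final state has weight $0$;
\item a word has an accepting path of total weight $0$ from $r_0$ if and only if it is not in $V$;
\item $r_\pm$ is not final, and $\ta^j\tb^i\#$ has exactly one accepting path from $r_\pm$, with weight $\pm1$ on each $\ta$ and $0$ elsewhere;
\item the total weights of the accepting paths of $\ta^j\tb^i\#$ from $r_1$ are the numbers $-k$ with $0\le k\le i+j$ and $k\ne i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider the regular language of words in $w\#\ta^*\tb^*\#$, where $w$ is a path from the initial to the halting vertex. Words outside this language are accepted from $r_0$ with all weights zero. A word of this language lies outside $V$ exactly when one of the following holds:
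\begin{itemize}
\item some prefix has more decrements than increments of a counter;
\item some prefix followed by a zero test has more increments than decrements of the tested counter;
\item the numbers of $I$'s and $\tb$'s differ, or the numbers of $J$'s and $\ta$'s differ.
\end{itemize}
This is a finite disjunction of conditions, each saying that a suitable prefix has more letters from a set $E$ than from a disjoint set $E'$. To check one of them, guess the prefix. Inside it give weight $-1$ to all letters of $E'$, and weight $1$ to some but not all letters of $E$. Give weight $0$ to everything else, and enter a final state on the last $\#$. The total can be $0$ precisely when the condition holds. This proves (C2).

Property (C3) is immediate. For (C4), give weight $-1$ either to no $\ta$ and to a proper subset of the $\tb$'s, or to at least one $\ta$ and to every $\tb$. All these automata can be taken to satisfy (C1).
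\end{proof}

\subsection{The automata $\A_e$}
\label{subsec:aut}

Take three more letters $\start,\finish,\bot$. Fix an even $M>|\Sigma|+3$, and identify all our letters with distinct integers in $\{1,\dots,M-1\}$, so that they can be labels of blocks.

A state of the radix automaton $\A$ is a pair formed by a memory and a \tdef{mode}. In one transition, $\A$ makes a move allowed by its mode, reads a digit in the corresponding radix, updates its memory, and changes mode by the rules below. We say that it \tdef{dies} when no transition is available.

\begin{enumerate}[label=(\arabic*),itemsep=3pt]
\item A \tdef{seed} makes any move and can only read the digit $0$. It remains a seed or becomes an idle guard.

\item A \tdef{guard} is \tdef{idle} or \tdef{armed}, and makes the move $0$. Call a step \tdef{tidy} if it has no clash and the block it reports, if any, is pure.
\begin{itemize}
\item A tidy step reporting $\start$ makes the guard armed.
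\item An armed guard stays armed at a tidy step which reports nothing or a letter of $\Sigma$.
\item An armed guard dies at a tidy step reporting $\finish$. Such a step is \tdef{fatal}.
\item After any other step the guard is idle.
\end{itemize}
A guard also has the following options. At a step reporting a pure $\start$ it may instead become a scout or the checker $(r_0,0)$. At a step reporting $\#$ it may instead become the checker $(r_+,0)$ or $(r_-,0)$.

\item A \tdef{checker} $(r,\delta)$, where $r$ is a state of $\C$, makes the move $\delta$. If nothing is reported, it becomes $(r,0)$. If $a\in\Sigma$ is reported, it becomes $(r',\delta')$, for some transition of $\C$ from $r$ to $r'$ with letter $a$ and weight $\delta'$. If a pure $\finish$ is reported and $r$ is final, it becomes an idle guard. Otherwise it dies.

\item A \tdef{scout} makes any move, and remembers whether it has met a clash since it became a scout. It remains a scout if nothing or a letter of $\Sigma$ is reported. If a pure $\finish$ is reported and it has met a clash, the present step included, it becomes an idle guard. Otherwise it dies.
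\end{enumerate}

Let $s_\circ$ be the armed guard and $s_\bullet$ the checker $(r_1,0)$, both with the following memory: the last digit is zero, and the last block is horizontal and pure with label $\ta$. For $e\ge1$, the automaton $\A_e$ is $\A$ with one more transition, the \tdef{jump}
\[
(s_\circ,\ p^{2e},\ 0,\ s_\bullet).
\]
We regard the jump as $e$ steps with move $+1$ and digit $0$. Every run of $\A_e$ then follows a track.

The idea is that a guard can be killed by a message $\start u\finish$ aimed at its offset. The other modes try to put a new guard in its place. They will always succeed if $W_e$ is finite and enough guards are present.

\subsection{Two properties of the automata}

\begin{prop}\label{prop:finite}
If $W_e$ is finite, there is $\varepsilon>0$ such that every $x\in[0,\varepsilon)^2$ is read by an infinite run of $\A_e$ starting from the seed with empty memory.
\end{prop}

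\begin{proof}
Choose an integer $N\ge e$ such that $W_e\subseteq[0,N]$ and $\alpha^{2N}\ge(pq)^{e+1}$. Put $\varepsilon=q^{-2N}$ and fix $x\in[0,\varepsilon)^2$. All tracks in this proof start at the scale $1$, so their first $N$ digits are zero.

For each integer $c\in[-N,N]$, fix a track $R_c$ which has offset $c$ at all times $t\ge N$. Let $G_c(t)$ be the state at time $t\ge N$ of an immortal guard on $R_c$. This guard is idle with empty memory at time $N$, never uses its options, and becomes idle instead of dying at a fatal step.

\begin{quote}
\textbf{Claim.} For all $t\ge N$ and $|c|\le N$, some run from the seed which reads $x$ arrives in state $G_c(t)$ at the scale that $R_c$ has at time $t$.
\end{quote}
The claim gives arbitrarily long runs, so the proposition follows from K\"onig's lemma. We prove it by induction on $t$, for all $c$ together. The seed takes care of $t=N$, and only fatal steps need an argument.

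Let $t_2$ be a fatal step on $R_c$, and let $t_0>N$ be the last step before it which reports $\start$. The steps $t_0,\dots,t_2$ are tidy. They report $\start$, then the letters of a word $u=u_1\cdots u_n\in\Sigma^*$, then $\finish$. Let $t_1$ be the step which reads the single digit of the block $\finish$. By induction we can reach $G_c(t_0-1)$, and so we can become a scout or the checker $(r_0,0)$ at step $t_0$. If $n=0$, this checker follows $R_c$ and reaches $G_c(t_2)$, as the empty word is not in $V$. So assume that $n\ge1$, in which case $t_1\ge t_0+2$.

A \emph{detour} is a track which coincides with $R_c$ at all times $t\le t_0$ and $t\ge t_1-1$. We write $h_t$ for its offset minus that of $R_c$. Its digits at steps $t\le t_0$ and $t\ge t_1$ are those of $R_c$. Call it \emph{faithful} if its digits at steps $t_0,\dots,t_1-1$ form $n$ blocks with the same values as on $R_c$. After step $t_0$, a faithful detour reports $u_1,\dots,u_n$, the last of them at step $t_1$, and then a pure $\finish$ at step $t_2$. A block begins at step $t_2$. Hence a run which follows a faithful detour and becomes an idle guard at that step is in state $G_c(t_2)$.

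\medskip\noindent\emph{Step 1: clashes.}
If some faithful detour has a clash at a step in $(t_0,t_2]$, a scout follows it and we are done. Assume from now on that none has. We show that every detour is then faithful, and so has no clash in this interval.

We use induction on $\sum_t|h_t|$, the track $R_c$ being faithful. Given another detour $D$, take a time $t$ where $|h_t|$ is maximal, and move $h_t$ by one unit towards $0$. This gives a detour $D'$, which is faithful by induction. The digits of $D$ and $D'$ can differ only at steps $t$ and $t+1$, which lie in $(t_0,t_1)$. By~\eqref{eq:digit}, the vector
\[
d_t/\lambda_t+d_{t+1}/\lambda_{t+1}
\]
is the same for both tracks. It has a zero coordinate, since $D'$ has no clash at step $t+1$. If it is zero, all four digits are zero. Otherwise, on each track, the nonzero digits among $d_t,d_{t+1}$ have the kind of this vector and contribute this vector to the value of one block. So $D$ is faithful.

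\medskip\noindent\emph{Step 2: steering.}
Follow a detour up to a time $t\in[t_0,t_1-1]$, by which $k$ letters of $u$ have been reported. Let $\delta_{k+1},\dots,\delta_n\in\{-1,0,1\}$ satisfy
\[
\delta_n=0,\qquad h_t+\delta_{k+1}+\dots+\delta_n=0 .
\]
Continue by making the move $\delta_l$ at the step after the report of $u_l$, for each $l>k$, and the move $0$ at all other steps. We show that the result is a detour.

The part constructed up to a time $\tau\le t_1-1$ extends to a detour if and only if $|h_\tau|\le t_1-1-\tau$. Suppose that this holds for some $\tau\in[t,t_1-2]$, and that $l$ letters have been reported by then. By Step~1, an extension reports the remaining $n-l\ge1$ letters at steps in $[\tau+1,t_1]$ which are at least two apart. So $t_1-1-\tau\ge\max(1,2(n-l-1))$, and therefore
\[
|h_{\tau+1}|=|\delta_{l+1}+\dots+\delta_{n-1}|\le n-l-1\le t_1-2-\tau .
\]
By induction $h_{t_1-1}=0$. All later moves are $0$, because no letter of $u$ is reported at step $t_1-1$ and $\delta_n=0$.

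\medskip\noindent\emph{Step 3: the case $u\notin V$.}
By (C1) and (C2), the word $u$ has an accepting path from $r_0$ with total weight $0$ and last weight $0$. By Step~2 with $t=t_0$, the checker which uses this path follows a detour. It reaches $G_c(t_2)$.

\medskip
There remains the case $u=u_{i,j}$. For $\sigma=\pm1$, let $D_\sigma$ be the detour obtained by steering from time $t_0$ with $\delta_l=\sigma$ for $l\le j$, with $\delta_l=-\sigma$ when $u_l=\ta$, and with $\delta_l=0$ otherwise.

\medskip\noindent\emph{Step 4: the case $j\le N$.}
Choose $\sigma$ so that $c'=c+\sigma j$ lies in $[-N,N]$. The detour $D_\sigma$ coincides with $R_{c'}$ from the time following the report of $u_j$ (where $u_0=\start$) until the report of the first $\#$. Reports are at least two steps apart, so the two tracks read the same digits from the report of $u_{j+1}$ until that of the first $\#$. These digits start with the first digit of block number $j+2$, and the first $\#$ is block number $|w_{i,j}|+1\ge j+3$.

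Hence $R_{c'}$ also reports this $\#$, at the same step $t<t_2$, and has the same memory afterwards. By induction we can reach $G_{c'}(t-1)$. At step $t$ this guard becomes the checker $(r_{-\sigma},0)$. By (C3) it then follows $D_\sigma$ and reaches $G_c(t_2)$.

\medskip\noindent\emph{Step 5: the case $j>N$.}
Here $i\ne e$, since $j\in W_i$. One of the first two blocks labelled $\ta$ is horizontal. Let it be block number $k$. On $R_c$, blocks $k$ and $k+1$ are single digits, read at steps $t^*$ and $t^*+\gamma$, where the scales are $\mu$ and $\mu'=(pq)^\gamma\mu$. Their values are $(\ta/\mu,0)$ and $(0,u_{k+1}/\mu')$.

We first show that $\gamma$ is large. Let $\lambda$ be the scale at which $D_{+1}$ reads the last digit of block $k$. As $D_{+1}$ is faithful, $\lambda\ta/\mu$ is an integer. Block $k+1$ comes later on $D_{+1}$, so $u_{k+1}/\mu'<1/\lambda$, whence $\mu'>\lambda$. For some integers $y$ and $h\ge j-1\ge N$ we have
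\[
\lambda/\mu=p^{y+h}q^{y-h}=\alpha^{3y+h}\beta^{3y-h}.
\]
Since $\ta<\beta$ and $\gcd(\alpha,\beta)=1$, integrality forces $3y\ge h$. Thus $(pq)^\gamma>\lambda/\mu\ge\alpha^{2N}\ge(pq)^{e+1}$, and $\gamma\ge e+2$.

So $R_c$ reads zeros at steps $t^*+1,\dots,t^*+e+1$. It follows that $G_c(t^*+1)=s_\circ$, and that the fractional part of $pq\mu x$ lies in $[0,(pq)^{-e})^2$. Since $p<q$, the jump is available from this state, which we can reach by induction. It leads to time $t=t^*+e+1$ with $h_t=e$.

On $R_c$, at least $j\ge e+1$ letters are reported at steps in $(t,t_1]$. Hence $h_t\le t_1-1-t$, and our track extends to a detour. The letters still to be reported form a word $\ta^{j'}\tb^i\#$ with $j'\ge j-1\ge e$. Since $e\ne i$, by (C4) this word has an accepting path of weight $-e$ from $r_1$. By (C1) and Step~2, the checker using this path follows a detour and reaches $G_c(t_2)$.
\end{proof}

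Let $\Hh$ be the set of $z\in\R^2$ such that, for every scale $\lambda$, the vector $\lambda z$ has no integer coordinate and has a coordinate with fractional part less than $1/q$. This set is invariant under integer translations and under multiplication by scales.

\begin{prop}\label{prop:infinite}
Suppose that $W_e$ is infinite, and let $T\ge0$. There are arbitrarily small $x\in\Hh$ with positive coordinates such that no infinite run of $\A_e$, starting in any state, reads $x$ from a scale of length at most $T$.
\end{prop}

\begin{proof}
Let $\xi_1,\xi_2,\dots$ be alternately $(1,0)$ and $(0,1)$. We take
\[
x=\sum_{k\ge1}\frac{a_k\xi_k}{\mu_k},
\]
where the $a_k$ are letters and the $\mu_k$ are scales, chosen as follows. Fix an integer $T_0\ge T$, require $\mu_k>2^kMq^{T_{k-1}+4}$, and put $T_k=2\len\mu_k$. The letter $a_k$ and the offset of $\mu_k$ can still be prescribed freely, and $x$ is small if $T_0$ is large.

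Let $x_k$ be the sum of the first $k$ terms. For every scale $\lambda$ and every $k\ge0$,
\begin{equation}\label{eq:sparse}
\lambda x_k\in\Z^2\ \text{ if }\len\lambda\ge T_k,
\qquad
\lambda(x-x_k)\in(0,1/q)^2\ \text{ if }\len\lambda\le T_k+3 .
\end{equation}
If $T_{k-1}\le\len\lambda\le T_k$, the coordinate of $\lambda x$ in which $\xi_k$ vanishes has fractional part less than $1/q$. If $\len\lambda\le T_0$, both coordinates have. Every scale has a multiple of length $T_k$ for some $k$, so by~\eqref{eq:sparse} no coordinate of $\lambda x$ is an integer. Thus $x\in\Hh$.

Consider a track starting at length at most $T_0$. For every $k\ge0$ it contains two consecutive scales with lengths in $[T_k,T_k+3]$, and at both of them $\lfloor\lambda x\rfloor/\lambda=x_k$. By~\eqref{eq:digit}, its digits begin with a zero and form blocks of values $a_k\xi_k/\mu_k$, separated by zeros. So there is no clash, and block $k$ has label $a_k$.

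Moreover, \emph{block $k$ is pure if and only if the track passes through $\mu_k$}, and its digit is then read on arriving at $\mu_k$. Indeed, if the block is a single digit $a\xi_k$ with $a<M$, read at the scale $\lambda$, then $a/\lambda=a_k/\mu_k$. Reduction modulo $M$ gives $a=a_k$, so $\lambda=\mu_k$. Conversely, if the track passes through $\mu_k$, then~\eqref{eq:sparse} shows that $\lfloor\lambda x\rfloor/\lambda$ equals $x_k$ at this scale and $x_{k-1}$ at the preceding one.

We now choose the letters. Take $a_1=a_2=\bot$, and fix $\mu_1$ and $\mu_2$. Choose $j\in W_e$ with $j>2T_2$. For each $c^*\in\frac12\Z\cap[-T_2,T_2]$ in turn, append a \emph{round} of letters
\[
\start\ u_{e,j}\ \finish,
\]
all of whose scales $\mu_k$ have offset $c^*$. After the last round use the letter $\bot$ forever.

Suppose that an infinite run reads $x$ from a scale of length at most $T$. Whatever its initial state, its memory is correct from the first digit of block~$2$ on, and it is no longer a seed. Only guards survive the report of block~$2$, and they become idle. Scouts and checkers become guards only at reports, so the run has been a guard since the first digit of block~$2$. Its offset $c$ therefore satisfies $|c|\le T_2$.

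Suppose that the run begins the round for $c^*$ as an idle guard with offset $c$. It cannot stop being a guard during this round, for the following reasons.
\begin{itemize}
\item A scout meets no clash, so it dies at the report of $\finish$.
\item A checker survives the report of $\finish$ only if that block is pure, so it must read the block at offset $c^*$. By (C1), its offset at that moment has changed by the total weight of an accepting path. We show that the resulting offset is never $c^*$.
\item A checker started in $r_0$ saw a pure $\start$, so it started at $c^*$. Its total weight is nonzero by (C2).
\item A checker started in $r_\pm$ at the first $\#$ ends at $c\pm j$, which differs from $c^*$ since $j>2T_2$. One started at the second $\#$ is not in a final state.
\item The jump is made by an armed guard. This guard saw a pure $\start$, so it has offset $c^*$. The resulting checker starts at $c^*+e$ and reads a word $\ta^{j'}\tb^e\#$. By (C4), its total weight is not $-e$.
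\end{itemize}
So the run remains a guard with offset $c$, and it is idle at the end of each round that it survives. In the round for $c^*=c$ it passes through all the scales $\mu_k$. All steps of that round are tidy, so the guard is armed by $\start$ and dies at the report of $\finish$. This is a contradiction.
\end{proof}

\section{Self-similar sets associated with radix automata}
\label{sect:ifs}

A radix automaton is a GIFS, with a map $z\mapsto(z+d)/m$ for each transition. To obtain an IFS we give each state its own square in the plane. A map then acts on all the squares, including those for which it was not intended. We arrange for all these unwanted images to miss $\Hh$.

\paragraph{Two radices.}
Write each of the radices $p^2,pq,q^2$ as $m'm''$ with $m',m''\in\{p,q\}$, and write its digits as $d=m''d'+d''$, where $d'$ and $d''$ are digits in radices $m'$ and $m''$. The types of $d'$ and $d''$ determine the type of $d$. We can therefore split each transition of $\A$ in two, through an intermediate state which records the source state, the move and the type of $d'$.

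Call the resulting automaton $\B$, and let $\B_e$ be $\B$ together with the jump. Runs of $\A_e$ correspond to runs of $\B_e$ reading the same points. Every transition entering $s_\circ$ has digit $0$.

The number $\nu$ of states of $\B$ does not depend on $\alpha$ and $\beta$. Put $L=10\cdot2^{3\nu}$. We now fix $\alpha\equiv1\pmod M$ and $\beta=\alpha+M$, so large that $p\ge4L$.

\paragraph{The maps.}
For $0\le i\le3\nu$, let $v_i=10\cdot2^i$, $\bv_i=(v_i,v_i)$ and $Q_i=\bv_i+[-1,2]^2$. These squares are disjoint. Distribute the indices $1,\dots,3\nu$ among the states of $\B$, so that each state has three \tdef{copies}.

Let $d$ be a digit in radix $m\in\{p,q\}$. Call an index $j$ \tdef{good} for $(m,d)$ if, for every $k\ne j$, both coordinates of $d+\bv_k-\bv_j$ are at distance more than $2$ from $m\Z$. The differences $v_k-v_j$ with $k\ne j$ are distinct nonzero multiples of $10$, of absolute value at most $L-10$. So they are at least $10$ apart modulo $m$, and each coordinate of $d$ prevents at most one index from being good. Hence every state has a good copy. If $d=0$, every index is good.

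For each transition $(s,m,d,s')$ of $\B$, choose a good copy $j$ of $s'$, taking the first copy if $d=0$. For each copy $i$ of $s$, take the \tdef{ordinary} map
\[
f(z)=\bv_i+\frac{z-\bv_j+d}{m}.
\]
Let $\circ$ and $\bullet$ denote the first copies of $s_\circ$ and $s_\bullet$, and put $\ell=2e$. We add two more maps:
\[
f_*(z)=\bv_0+\frac{z-\bv_0}{p},\qquad
g_e(z)=\bv_\circ+\frac{z-\bv_0}{p}-\frac{\bv_\bullet-\bv_0}{p^{\ell}} .
\]
Only $g_e$ depends on $e$. For $k\ge1$ we have
\begin{equation}\label{eq:slide}
g_ef_*^{k-1}(z)=\bv_\circ+\frac{z-\bv_0}{p^k}-\frac{\bv_\bullet-\bv_0}{p^{\ell}} .
\end{equation}
For $k=\ell$ this is the map $z\mapsto\bv_\circ+(z-\bv_\bullet)/p^\ell$, which represents the jump.

Let $K_e$ be the attractor of the IFS formed by the ordinary maps, $f_*$ and $g_e$. Since $p\ge4L$, the maps $f$, $f_*$ and $g_e$ send $\bigcup_kQ_k$ into $Q_i$, $Q_0$ and $Q_\circ$ respectively. In particular $K_e\subseteq\bigcup_kQ_k$.

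\begin{lemm}\label{lemm:ifs}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $i$ be a copy of a state $s\ne s_\circ$. If $x$ is the value of an infinite run of $\B_e$ from $s$, then $\bv_i+x\in K_e$.
\item Every $z\in K_e\cap\Hh$ is read by an infinite run of $\B_e$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Starting from the copy $i$, replace each transition by its ordinary map and each jump by $g_ef_*^{\ell-1}$. This is possible because $s_\circ$ is always entered through its first copy. The resulting infinite composition converges to $\bv_i+x$.

(2) Let $z\in K_e\cap\Hh$. For every index $i$, every scale $\lambda$ and $m\in\{p,q\}$, the vector $m\lambda(z-\bv_i)$ has a coordinate in $m\Z+[0,1)$. In particular:
\begin{itemize}
\item[$(*)$] for $k\ge1$, the two coordinates of $p^k(z-\bv_i)$ cannot both have absolute value in $[1,L]$.
\end{itemize}
Note also that if $z'\in Q_j$ and $j\ne i$, then both coordinates of $z'-\bv_i$ have absolute value in $[8,L-8]$.

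Only $f_*$ maps into $Q_0$. So each point of $K_e$ other than $\bv_0$ has the form $f_*^k(z')$, with $k\ge0$ and $z'\in K_e\setminus Q_0$. If $z$ were in $Q_0$, we would get $p^k(z-\bv_0)=z'-\bv_0$ with $k\ge1$, contrary to $(*)$. So $z\in Q_i$ with $i\ne0$, and there are two cases.

Suppose that $z=f(z')$, where $f$ is an ordinary map with data $i,j,m,d$ and $z'\in K_e\cap Q_k$. Then
\[
m(z-\bv_i)=(d+\bv_k-\bv_j)+(z'-\bv_k).
\]
So some coordinate of $d+\bv_k-\bv_j$ is within $2$ of $m\Z$. Since $j$ is good, $k=j$.

Suppose that $z\in g_e(K_e)$, so that $i=\circ$. We have $z\ne g_e(\bv_0)$, because $p^\ell z\notin\Z^2$. Hence $z=g_ef_*^{k-1}(z')$, with $k\ge1$ and $z'\in K_e\cap Q_j$ for some $j\ne0$. By~\eqref{eq:slide}, up to an error of at most $1/4$ in each coordinate,
\[
p^{\min(k,\ell)}(z-\bv_\circ)\quad\text{equals}\quad
\begin{cases}
z'-\bv_0&\text{if }k<\ell,\\
\bv_0-\bv_\bullet&\text{if }k>\ell,\\
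z'-\bv_\bullet&\text{if }k=\ell.
\end{cases}
\]
By $(*)$, we must have $k=\ell$ and $j=\bullet$.

In both cases $z-\bv_i=(z'-\bv_j+d)/m$ with $z'\in K_e\cap Q_j$, for a transition $(s,m,d,s')$ of $\B_e$ such that $i$ and $j$ are copies of $s$ and $s'$. As $z'\equiv mz$ modulo $\Z^2$, we have $z'\in\Hh$ and we can iterate. We obtain an infinite run with value $z-\bv_i$. It reads $z$, since no vector $\lambda z$ with $\lambda$ a scale has an integer coordinate.
\end{proof}

\begin{prop}\label{prop:interior}
The set $K_e$ has nonempty interior if and only if $W_e$ is finite.
\end{prop}

\begin{proof}
If $W_e$ is finite, then $K_e$ contains a square, by Proposition~\ref{prop:finite} and Lemma~\ref{lemm:ifs}(1). Suppose that $W_e$ is infinite and that $K_e$ contains a nonempty open set $U$.

Each $z\in K_e$ has a backward orbit $z=z_0,z_1,\dots$ in $K_e$, with $z_{t-1}=\phi_t(z_t)$ for maps $\phi_t$ of the IFS. Write $\phi_t(y)=(y+D_t)/m_t$ and $\lambda_t=m_1\cdots m_t$. Then
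\begin{equation}\label{eq:orbit}
z_t=\lambda_tz-\sum_{\tau\le t}\frac{\lambda_t}{\lambda_\tau}D_\tau .
\end{equation}
The vector $D_\tau$ is integral unless $\phi_\tau=g_e$, in which case it is an integer multiple of $p^{-\ell}(1,1)$. We first get rid of these fractional terms.

Let $\Delta(z)$ be the difference of the two coordinates of $z$. By~\eqref{eq:orbit}, $\Delta(z_t)\equiv\lambda_t\Delta(z)$ modulo $1$. On $g_e(K_e)$ we have $|\Delta|\le3/p<1/4$.

Pick $\zeta\in U$ belonging to $(\frac12,0)+\Z[1/pq]^2$. Scales are odd, so there is $T'$ such that $\lambda\zeta\in(\frac12,0)+\Z^2$ whenever $\len\lambda\ge T'$. Put $T''=T'+2\ell$. Shrink $U$ around $\zeta$ so that $\lambda\Delta(z)$ is within $1/4$ of $\frac12+\Z$ for all $z\in U$ and $T'\le\len\lambda\le T''$. For $z\in U$, none of the maps $\phi_{T'+1},\dots,\phi_{T''}$ can then be $g_e$. Since $p^\ell$ divides every scale of length at least $2\ell$, equation~\eqref{eq:orbit} gives
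\[
z_{T''}\equiv\lambda_{T''}z\pmod{\Z^2}.
\]

Now take $\zeta'\in U\cap\Z[1/pq]^2$ with the same second coordinate as $\zeta$. Take $T\ge T''$ such that $\lambda\zeta'\in\Z^2$ whenever $\len\lambda\ge T$. Let $x$ be given by Proposition~\ref{prop:infinite} for the bound $T+\ell+1$, and so small that $z=\zeta'+x\in U$ and $q^Tx\in(0,1/q)^2$.

If $\len\lambda\ge T$, then $\lambda z\equiv\lambda x$ modulo $\Z^2$. In particular, no vector $\lambda z$ with $\lambda$ a scale has an integer coordinate. If $T''\le\len\lambda\le T$, the second coordinate of $\lambda z$ has fractional part less than $1/q$. Therefore $z_{T''}\in\Hh$.

By Lemma~\ref{lemm:ifs}(2), an infinite run of $\B_e$ reads $z$ from $\lambda_{T''}$. Cut it at the first moment when its scale has length at least $T$ and its state is not intermediate. The length is then at most $T+\ell+1$. What remains corresponds to an infinite run of $\A_e$ reading $x$ from that scale, contrary to Proposition~\ref{prop:infinite}.
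\end{proof}

\section{Undecidability results for self-similar sets}
\label{sect:main}

We begin with the upper bound. An instance of a \tdef{rational affine GIFS} is given by affine maps with rational coefficients which contract the Euclidean norm.

\begin{lemm}\label{lemm:upper}
For a rational affine GIFS and one of its attractors $X$, containing a given rational cube is a $\Pi^0_1$ property, and having nonempty interior is a $\Sigma^0_2$ property.
\end{lemm}

\begin{proof}
By iterating the maps one computes, for each $k$, a finite set $F_k$ of rational points at Hausdorff distance at most $2^{-k}$ from $X$. Since $X$ is closed, it contains a rational cube if and only if, for every $k$, every rational point of the cube is within $2^{-k}$ of $F_k$. Its interior is nonempty if and only if it contains some nondegenerate rational cube.
\end{proof}

\begin{theo}\label{theo:main}
There are integers $p,q\ge2$ and maps $f_0,\dots,f_k$ of $\R^2$, each of the form
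\[
z\mapsto\frac{z+D}{m}\qquad\text{with } m\in\{p,q\},\ D\in\Z^2,
\]
which have the following property. Let $K(\theta)$ be the attractor of the IFS $f_0+(\theta,\theta),f_1,\dots,f_k$. Then the set
\[
\{\theta\in\Q: K(\theta)\text{ has nonempty interior}\}
\]
is $\Sigma^0_2$-complete under many-one reductions. In particular, neither this set nor its complement is recursively enumerable.
\end{theo}

\begin{proof}
Let $f_0(z)=\bv_\circ+(z-\bv_0)/p$, and let $f_1,\dots,f_k$ be $f_*$ and the ordinary maps. For $\theta_e=(v_0-v_\bullet)p^{-2e}$ we have $K(\theta_e)=K_e$. By Proposition~\ref{prop:interior}, the computable map $e\mapsto\theta_e$ reduces the finiteness of $W_e$ to our problem. Lemma~\ref{lemm:upper} gives membership in $\Sigma^0_2$.
\end{proof}

\begin{coro}
Fix $d\ge2$ and $n\ge1$. Having nonempty interior is $\Sigma^0_2$-complete for the attractors of $d$-dimensional rational affine GIFS with $n$ states. This remains true if all the maps are homotheties with ratios $1/p$ or $1/q$ and their number is bounded by a suitable constant.
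\end{coro}

\begin{proof}
Replace each map of ratio $1/m$ in Theorem~\ref{theo:main} by its products with the maps $y\mapsto(y+D)/m$, for $D\in\{0,\dots,m-1\}^{d-2}$. The attractor becomes $K(\theta)\times[0,1]^{d-2}$. For $n$ states, take $n$ disjoint copies of this system. The upper bound is Lemma~\ref{lemm:upper}.
\end{proof}

\begin{coro}
There is no computable function $\rho$ from $\Q$ to the positive rationals such that $K(\theta)$ contains a ball of radius $\rho(\theta)$ whenever it has nonempty interior.
\end{coro}

\begin{proof}
Otherwise $K(\theta)$ would have nonempty interior exactly when it contains a square of the grid of mesh $\rho(\theta)/2$. Only a computable finite list of these squares needs to be considered. By Lemma~\ref{lemm:upper} the problem would be in $\Pi^0_1$, contrary to Theorem~\ref{theo:main}.
\end{proof}

\begin{rema}
Theorem~\ref{theo:main} fails with a single ratio $1/p$. Indeed, rescaling the plane clears the denominators of the vectors $D$ without affecting the existence of interior points. One is then in the decidable case recalled in the introduction~\cite{GY06,BK11}.
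\end{rema}

\section{Conclusion}

The complexity of the interior problem is now known for every number of states and every dimension $d\ge2$. The case of the line, also raised in~\cite{JK14}, remains open, and our method meets a definite obstacle there. It relies on the two coordinate circles of the torus, which form an infinite proper closed set invariant under multiplication by both $p$ and $q$. By Furstenberg's theorem~\cite{Fur67}, the circle has no such subset. Is nonempty interior decidable for self-similar subsets of $\R$ with two integer radices and integer translations?

We have made no attempt to keep $p$, $q$ or the number of maps small, and it would be interesting to know how few maps suffice. Finally, our proof does not determine the Lebesgue measure or the Hausdorff dimension of $K_e$ when $W_e$ is infinite. Is having positive measure undecidable for planar self-similar sets?

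\end{document}
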